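\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title{Smooth limits of flexible semidiscrete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which analytic bendings with a persistent conjugate net are limits of flexible semidiscrete surfaces. This happens if and only if the net lines in the continuous direction are geodesics or the net is a T-surface. In both cases we construct flexible surfaces with developable ribbons that converge with all derivatives. In every other case no approximation exists, even if the ribbons may be skew and their rulings need not converge. The obstruction is a bound, independent of the number of ribbons, on the number of linearly independent ways in which the creases can twist.
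\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{semidiscrete surface} is a sequence of space curves $f_0,\dots,f_n$ with a common parameter $t$. The segments from $f_k(t)$ to $f_{k+1}(t)$ sweep out $n$ ruled \emph{ribbons}. A \emph{flexion} bends every ribbon isometrically and keeps these segments straight. O.~Karpenkov~\cite{Kar} proved that a generic surface with two ribbons has a one-parameter flexion, and that a third ribbon generically destroys it. He also showed that a longer generic surface flexes when all its 3-ribbon parts do.

The smooth counterpart of a flexion is a bending during which a conjugate net stays conjugate. L.~Bianchi~\cite{Bia} characterized such nets, see also~\cite{Fin}, and we speak of \emph{Bianchi bendings}. Two classical families have exactly flexible discrete models~\cite{SG,IRT}. These are the Voss surfaces, whose net lines are geodesics, and the T-surfaces, whose net lines lie in horizontal and vertical planes.

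For meshes with planar faces, W.~K.~Schief, A.~I.~Bobenko and T.~Hoffmann~\cite{SBH} showed that a discrete form of Bianchi's equation governs flexibility of second order. The finitely flexible $3\times3$ meshes were classified by I.~Izmestiev~\cite{Izm}. In the semidiscrete case there are explicit families, among them semidiscrete Voss surfaces~\cite{IV} and the P-nets of G.~Nawratil~\cite{Naw}. Compatibility of curved creases with rigid rulings is studied in~\cite{DDHKT} and by K.~Mundilova~\cite{Mun}.

It is pointed out in~\cite{Kar} that the smooth and the discrete flexibility conditions look very different, and that their relation under passage to a limit is not understood. For semidiscrete surfaces the basic question is which Bianchi bendings are limits of flexions. We answer it as follows (see Theorem~\ref{main}).

\medskip
\noindent{\bf Limit criterion.} {\it A Bianchi bending $F^\lambda(u,v)$ is a limit of flexions of semidiscrete surfaces, with $u$ as the continuous parameter, if and only if its $u$-lines are geodesics or it is a T-surface.}
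\medskip

Each implication is proved in a strong form. For necessity we assume only that the curves $f_k$ converge in $C^3$. Nothing is assumed about rulings, tangent planes or metrics, so skew ribbons and fine pleats are allowed. For sufficiency we use developable ribbons and obtain convergence of all derivatives on the whole parameter rectangle.

So Bianchi's condition is not the limit of the semidiscrete flexibility condition. For instance, the classical bendings of tetrahedral surfaces cannot be approximated (Example~\ref{tetra}). On the other hand, the limits go well beyond Voss surfaces and T-surfaces, since only one family of net lines has to be geodesic (Example~\ref{oneside}). Limits whose net is not conjugate can arise only from skew ribbons, and we do not classify them.

Several tools come from earlier work. The relations along a crease are standard in curved folding~\cite{FT}. Comparing the branch points produced by neighbouring hinges is the method of~\cite{Izm}. The recursion in Subsection~\ref{sgeo} is a Darboux transformation with a variable spectral parameter in the spirit of~\cite{BZM,LS}. Our convergence lemma is a semidiscrete version of the argument in~\cite{BMS}. The bending of T-surfaces is classical~\cite{SG,IRT}.

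\medskip
{\bf Organization of the paper.} Section~1 contains the definitions and the main theorem. In Section~2 we prove the rank bound for flexions. In Section~3 we compare it with the smooth equations and derive the necessary condition. The approximating flexions are constructed in Section~4. We end with consequences and examples in Section~5.

\section{Basic notions and definitions}

In this section we fix the terminology and state the main theorem. A dot denotes $\partial/\partial t$, and $(\cdot,\cdot,\cdot)$ is the triple product. A quantity is called \emph{invariant} if it does not depend on the deformation parameter $\lambda$.

\subsection{Semidiscrete surfaces and their flexions}

We follow~\cite{Kar}, and we take all curves to be $C^\infty$.

\begin{definition}
An \emph{$n$-ribbon surface} consists of curves $f_0,\dots,f_n\colon[0,1]\to\R^3$. Put $\Delta f_k=f_{k+1}-f_k$. The curves $f_1,\dots,f_{n-1}$ are its \emph{creases}. The surface is \emph{strongly generic} if
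$$
(\dot f_k,\Delta f_{k-1},\Delta f_k),\qquad(\dot f_k,\ddot f_k,\Delta f_{k-1}),\qquad(\dot f_k,\ddot f_k,\Delta f_k)
$$
vanish nowhere on the creases. It is \emph{developable} if $(\dot f_k,\dot f_{k+1},\Delta f_k)=0$ for all $k$.

A \emph{flexion} is a family $f^\lambda$ of strongly generic surfaces, smooth in $(t,\lambda)$, such that the Gram matrix of $\dot f_k,\dot f_{k+1},\Delta f_k$ is invariant for all $k$ and $t$.
\end{definition}

\subsection{Bianchi bendings}

Let $R=[0,1]^2$.

\begin{definition}
A \emph{Bianchi bending} is a real analytic family of immersions $F^\lambda\colon R\to\R^3$ with the following properties.

--- The first fundamental form is invariant, and the Gaussian curvature vanishes nowhere.

--- The coordinate net is conjugate for every $\lambda$, that is, $(F_u,F_v,F_{uv})=0$.

--- The $\lambda$-derivative of the second fundamental form at $\lambda=0$ is not identically zero.
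\end{definition}

We regard a bending as a germ at $\lambda=0$. Thus we may shrink the interval of $\lambda$, change this parameter, and apply rigid motions depending on it.

\begin{definition}
A surface with a conjugate net is a \emph{Voss surface} if all net lines are geodesics. It is a \emph{T-surface} if, for some choice of the vertical direction, the lines of one family lie in horizontal planes and those of the other family lie in vertical planes.
\end{definition}

\subsection{Weak and smooth limits}

Put $h=1/n$ and $\nabla=\Delta/h$. We say that functions $w_k(t)$, $0\le k\le n$, \emph{converge smoothly} to $w(u,v)$ as $n\to\infty$ if
$$
\partial_t^{\,l}\nabla^m w_k(t)-\partial_u^{\,l}\partial_v^m w(t,kh)\to0\qquad\text{for all }l,m\ge0,
$$
uniformly in $t$, $k$ and, when it is present, $\lambda$.

\begin{definition}
Consider a sequence of flexions defined on a common interval of $\lambda$ around $0$. A bending $F$ is their \emph{smooth limit} if $f_k^\lambda$ converges smoothly to $F^\lambda$. It is their \emph{weak limit} if there are partitions $0=v_0<\dots<v_n=1$, with mesh tending to zero, such that
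$$
\max_k\|f_k^\lambda-F^\lambda(\cdot,v_k)\|_{C^3}\to0\qquad\text{for every }\lambda .
$$
\end{definition}

\begin{theorem}\label{main}
For a Bianchi bending $F$ the following are equivalent.

{\rm(a)} $F$ is a weak limit of flexions of semidiscrete surfaces.

{\rm(b)} $F$ is a smooth limit of flexions of developable semidiscrete surfaces.

{\rm(c)} The $u$-lines of $F^0$ are geodesics, or $F^0$ is a T-surface.
\end{theorem}

A smooth limit of developable flexions automatically has an invariant metric and a conjugate net. So the theorem lists all such limits that are analytic, nontrivial, and of nonvanishing curvature.

\section{Curvature and torsion of creases}

In this section we fix a flexion and show that its creases can twist in only a bounded number of independent ways.

\subsection{Basic relations for ribbons}

Let $f_k$ be a crease, and let $d$ be $\Delta f_{k-1}$ or $\Delta f_k$. Define a positive orthonormal frame $(T,B,N)$ by
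$$
\dot f_k=rT,\qquad d=\ell e,\qquad e=\cos\alpha\,T+\sin\alpha\,B,
$$
where $r,\ell>0$ and $0<\alpha<\pi$. Put $a=\cot\alpha$ and write
\begin{equation}\label{frame}
\dot T=gB+pN,\qquad \dot B=-gT+\omega N,\qquad \dot N=-pT-\omega B.
\end{equation}
So $g$, $p$, $\omega$ are the geodesic curvature, normal curvature and geodesic torsion. All curvatures and torsions are measured per unit of $t$. The signs $-$ and $+$ refer to $d=\Delta f_{k-1}$ and $d=\Delta f_k$ respectively.

\begin{lemma}\label{ribbon}
The functions $r$, $\alpha$, $g$ and $c=\omega+ap$ are invariant. If $f_k$ and $f_{k+1}$ are creases, then
$$
p^-_{k+1}=A\,p^+_k+A_0
$$
with invariant smooth functions $A\ne0$ and $A_0$ of $t$.
\end{lemma}

\begin{proof}
The Gram matrix of $\dot f_k,d,\dot d$ is invariant. By continuity in $\lambda$, so is their triple product. Hence these vectors have invariant coordinates in the frame $(T,B,N)$. The same is then true for
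$$
\dot e=(\dot\alpha+g)(-\sin\alpha\,T+\cos\alpha\,B)+c\sin\alpha\,N .
$$
This proves the first claim.

The vectors $\dot f_{k+1}$ and $\Delta f_k$ have invariant coordinates in the $+$ frame of $f_k$. So this frame and the $-$ frame of $f_{k+1}$ differ by an invariant matrix function of $t$, and the difference of their angular velocities has invariant coordinates. The angular velocity of the frame~\eqref{frame} is
$$
\omega T-pB+gN=cT+gN-\frac{p}{\sin\alpha}\,e,
$$
and $e$ is common to both frames. Therefore $p^-_{k+1}/\sin\alpha^-_{k+1}-p^+_k/\sin\alpha^+_k$ is invariant.
\end{proof}

\subsection{Basic relations for creases}

We now consider one crease and write the signs as subscripts. Let $\varphi$ be the angle of the rotation about $T$ that takes the $-$ frame to the $+$ frame. Then
\begin{equation}\label{fold}
g_++ip_+=e^{-i\varphi}(g_-+ip_-),\qquad \omega_+=\omega_-+\dot\varphi .
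\end{equation}
Strong genericity means that $p_\pm\neq0$ and $\sin\varphi\ne0$. On either side write $g+ip=\kappa e^{i\theta}$ with $\kappa>0$. Then $\kappa$ is the curvature of the crease, its torsion is $\tau=\omega+\dot\theta$, and
$$
(\dot f_k,\ddot f_k,\dddot f_k)=r^3\kappa^2\tau .
$$
Put
$$
\delta=g_+^2-g_-^2=p_-^2-p_+^2,\qquad D=g_+p_--g_-p_+=\kappa^2\sin\varphi .
$$
The function $\delta$ is invariant, and $D\ne0$. In the next statement all polynomials have invariant coefficients.

\begin{proposition}\label{crease}
Fix $t$.

{\rm(i)} Let $\delta(t)\ne0$. Then $\kappa^2\tau$ is a polynomial of degree at most $3$ in $(p_-,p_+)$, and
$$
\dot p_\pm=P_\pm(p_\pm)+Q_\pm(p_\pm)\,p_\mp
$$
with polynomials $P_\pm,Q_\pm$. If $\tau(t)$ is not invariant, then both $Q_+$ and $Q_-$ are nonzero.

{\rm(ii)} Let $\delta$ vanish near $t$. Then $p_+=\pm p_-$ with an invariant sign, and $\kappa^2\tau$, $\dot p_+$, $\dot p_-$ are polynomials of degree at most $3$ in $p_+$.
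\end{proposition}

\begin{proof}
Put $\sigma=\dot\kappa/\kappa$. Differentiating $g+ip=\kappa e^{i\theta}$ gives, on either side,
\begin{equation}\label{diff}
\tau p-\sigma g=S,\qquad \dot p+\omega g=\sigma p+\tau g,\qquad\text{where } S=cp-ap^2-\dot g .
\end{equation}
The first equation, taken on both sides, yields
$$
D\tau=g_+S_--g_-S_+,\qquad D\sigma=p_+S_--p_-S_+ .
$$
Substituting into the second one, we get
\begin{equation}\label{pdot}
\kappa^2\tau=\frac{g_+S_--g_-S_+}{\sin\varphi},\qquad
\dot p_++\omega_+g_+=\frac{S_--S_+\cos\varphi}{\sin\varphi}.
\end{equation}

(i) By~\eqref{fold}, $p_-\sin\varphi=g_+-g_-\cos\varphi$ and $p_+\sin\varphi=g_+\cos\varphi-g_-$. Hence
$$
\frac{\delta}{\sin\varphi}=g_+p_-+g_-p_+,\qquad \delta\cot\varphi=g_+p_++g_-p_- .
$$
So both right-hand sides in~\eqref{pdot} are polynomials of degree at most $3$ in $(p_-,p_+)$. Replace $p_-^2$ by $p_+^2+\delta$ in the second of them. We obtain $\dot p_+=P_+(p_+)+Q_+(p_+)p_-$, where
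$$
\delta\,Q_+(p_+)=g_+(S_--c_-p_-)+g_-c_-p_+-g_-S_+=D(\tau-c_-).
$$
If $Q_+$ is the zero polynomial, then $\tau=c_-$ is invariant. The other side is symmetric.

(ii) Since $D\neq0$, near $t$ we have $g_+=\epsilon g_-\ne0$ and $p_+=-\epsilon p_-$ with a fixed sign $\epsilon$. The terms with $\dot g_\pm$ cancel in $g_+S_--g_-S_+$, and $D=-2g_-p_+$. Hence $\tau$ is an affine function of $p_+$. By~\eqref{diff}, $\sigma$ has degree at most $2$ in $p_+$, and $\dot p_\pm$ have degree at most $3$.
\end{proof}

\subsection{The rank bound}

\begin{theorem}\label{rank}
Consider a flexion of an $n$-ribbon surface and fix $t$. Suppose that on every crease neither $\kappa(t)$ nor $\tau(t)$ is invariant. Then the functions
$$
\lambda\mapsto(\dot f_k^\lambda,\ddot f_k^\lambda,\dddot f_k^\lambda)(t),\qquad k=1,\dots,n-1,
$$
span a linear space of dimension at most $7$.
\end{theorem}

\begin{proof}
The hypothesis is an open condition on $t$. The conclusion is a closed one, since it says that certain $8\times8$ determinants vanish. The boundaries of the zero sets of the functions $\delta_k$ are nowhere dense. So we may assume that each $\delta_k$ is nonzero at $t$ or vanishes near $t$.

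Take two consecutive creases and put $s=p_k^+(t)$. Since $\kappa_k$ is not invariant, $s$ runs over a nondegenerate interval as $\lambda$ varies. By Lemma~\ref{ribbon},
$$
p^-_{k+1}=As+A_0,\qquad \dot p^-_{k+1}=A\dot s+\dot As+\dot A_0 .
$$
Express $\dot s$ and $\dot p^-_{k+1}$ by Proposition~\ref{crease}. This gives an identity
\begin{equation}\label{roots}
P(s)+Q_1(s)\,p_k^-+Q_2(s)\,p^+_{k+1}=0
\end{equation}
with polynomials $P,Q_1,Q_2$. Here $Q_1\ne0$ exactly when $\delta_k\ne0$, and $Q_2\neq0$ exactly when $\delta_{k+1}\ne0$. The functions $p_k^-$ and $p^+_{k+1}$ do not vanish, so they are fixed branches of
$$
\sqrt{s^2+\delta_k}\qquad\text{and}\qquad\sqrt{(As+A_0)^2-\delta_{k+1}} .
$$

A square root of a quadratic polynomial with simple roots is not a rational function. By~\eqref{roots}, the numbers $\delta_k$ and $\delta_{k+1}$ are therefore both zero or both nonzero. In the latter case move $P$ to the right-hand side and square. We see that $p_k^-p^+_{k+1}$ is rational in $s$. Hence the two quadratic polynomials are proportional, and $p^+_{k+1}$ is an invariant multiple of $p_k^-$.

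In both cases $p^\pm_{k+1}$ are affine functions of $(p_k^-,p_k^+)$. By induction all $p_k^\pm$ are affine functions of $(p_1^-,p_1^+)$. By Proposition~\ref{crease}, every $r_k^3\kappa_k^2\tau_k$ is a polynomial of degree at most $3$ in $(p_1^-,p_1^+)$. These two variables satisfy a quadratic equation, so such polynomials span a space of dimension at most $10-3=7$.
\end{proof}

\section{Necessary condition for limits}

In this section we prove the implication (a)$\Rightarrow$(c) of Theorem~\ref{main}.

\subsection{Basic relations for Bianchi bendings}\label{ssmooth}

Define the frame $(T,B,N)$ by $F_u=rT$ and $F_v=\ell e$, where $e=\cos\alpha\,T+\sin\alpha\,B$ as before. Its $u$-derivatives have the form~\eqref{frame}. Since $F_{uv}$ is tangent, we have $\omega=-ap$ and
$$
T_v=jB,\qquad B_v=-jT+qN,\qquad N_v=-qB
$$
for some functions $j$ and $q$. The functions $r,\ell,\alpha,g,j$ are determined by the metric, so they are invariant. The compatibility conditions of the frame equations are
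$$
pq=g_v-j_u,\qquad p_v=j\omega-gq,\qquad q_u=\omega_v+jp .
$$
Introduce the invariants $\Pi=g_v-j_u$ and $b=j(1+a^2)-a_v=(j+\alpha_v)/\sin^2\alpha$. Then
\begin{equation}\label{GC}
pq=\Pi,\qquad p_v=-ajp-gq,\qquad q_u=bp+agq .
\end{equation}
The function $\Pi$ is the Gaussian curvature times the area density, so $p,q\ne0$. Eliminating $q$, we get
\begin{equation}\label{ode}
(p^2)_v=-2aj\,p^2-2g\Pi,\qquad p_u=\Big(\frac{\Pi_u}{\Pi}-ag\Big)p-\frac b\Pi\,p^3 .
\end{equation}

These equations have two immediate consequences. First, $\partial_\lambda p$ satisfies linear homogeneous equations along both families of lines, so it vanishes nowhere for small $\lambda$. Second, the metric and the value of $p$ at one point determine $p$ and $q$ everywhere. By Bonnet's theorem they determine the surface up to a motion.

Let $\kappa$ and $\tau$ be the curvature and torsion of the $u$-lines. From $\kappa^2\tau=\kappa^2\omega+gp_u-pg_u$ and~\eqref{ode} we obtain
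\begin{equation}\label{tors}
\kappa^2\tau=p\,(L_0+L_1p^2),\qquad L_1=-\frac{a\Pi+bg}{\Pi},
\end{equation}
where $L_0=g\Pi_u/\Pi-2ag^2-g_u$. Both $L_0$ and $L_1$ are invariant.

\subsection{The lines of a limit are geodesic or planar}

\begin{proposition}\label{dich}
If a Bianchi bending is a weak limit of flexions, then $g\equiv0$ or $\tau\equiv0$.
\end{proposition}

\begin{proof}
Assume the contrary. By analyticity there is an interior point $(u_0,v_*)$ at which $g\ne0$ and $(L_0,L_1)\ne(0,0)$. At this point $\kappa^2=g^2+p^2$ is strictly monotone in $\lambda$. By~\eqref{tors}, $\tau$ is a nonzero odd rational function of $p$, so it is not invariant.

Choose $\lambda',\lambda''$ in the interval of the flexions for which the values of $\tau$ differ. Choose a closed interval $I\subset(0,1)$ around $v_*$ so small that at every point of $\{u_0\}\times I$ we have $g\ne0$, $(L_0,L_1)\neq(0,0)$, and $\tau^{\lambda'}\ne\tau^{\lambda''}$.

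By $C^3$ convergence, in all late terms of the sequence the creases with $v_k\in I$ satisfy the hypothesis of Theorem~\ref{rank} at $t=u_0$. Apply the theorem to the subsurface with these creases. The vanishing of $8\times8$ determinants passes to the limit. Hence any eight of the functions
$$
W_v(\lambda)=(F_u,F_{uu},F_{uuu})^\lambda(u_0,v),\qquad v\in I,
$$
are linearly dependent.

Now put $y=p^\lambda(u_0,v_*)^2$. This variable runs over an interval. The first equation of~\eqref{ode} gives
$$
p^\lambda(u_0,v)^2=E(v)\,\big(y-z(v)\big),\qquad E>0,\qquad z'=2g\Pi/E\ne0,
$$
with invariant $E$ and $z$. By~\eqref{tors}, $W_v$ equals $\sqrt{y-z(v)}$ times a nonzero polynomial in $y$. Different $v\in I$ give different branch points $z(v)$. Continuation around one of them changes the sign of one function only, so the functions $W_v$ are linearly independent. This is a contradiction.
\end{proof}

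\subsection{Bendings with planar lines}

\begin{proposition}\label{planar}
If $g\not\equiv0$ and $\tau\equiv0$ for a Bianchi bending, then $F^0$ is a T-surface.
\end{proposition}

\begin{proof}
By~\eqref{tors},
\begin{equation}\label{L1}
a\Pi+bg=0 .
\end{equation}
Once the vertical direction is fixed, the T-surface property is expressed by analytic identities. So it suffices to work on a small rectangle where $g\ne0$. Write $g+ip=\kappa e^{i\theta}$, so that $\sin\theta\cos\theta\ne0$. The principal normal and the binormal of the $u$-lines are
$$
H=\cos\theta\,B+\sin\theta\,N,\qquad \nu=-\sin\theta\,B+\cos\theta\,N .
$$
Since $\tau=0$, we have $T_u=\kappa H$, $H_u=-\kappa T$, $\nu_u=0$, and $\theta_u=ag\tan\theta$.

\emph{Case 1: $j\equiv0$.} Then $T$, and hence $\kappa$, $H$ and $\nu$, do not depend on $v$. So $\nu$ is constant, and we declare it vertical. The $u$-lines are horizontal. The horizontal projection of $e$ is parallel to $aT+\cos\theta\,H$, that is, to
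$$
\frac ag\,T+\frac1\kappa\,H .
$$
Here $\Pi=g_v$ and $b=-a_v$, so~\eqref{L1} says that $(a/g)_v=0$. Thus this direction does not depend on $v$, and the $v$-lines lie in vertical planes.

\emph{Case 2: $j\not\equiv0$.} Shrink the rectangle so that $j\neq0$ on it. From $\theta_u=ag\tan\theta$ we get
$$
\sin\theta=C(v,\lambda)\exp\int ag\,du .
$$
Since $\langle\nu_v,T\rangle=j\sin\theta$, we can write $\nu_v=C(wT+w_1H)$, where $w=j\exp\int ag\,du$ is invariant and nonzero. The identity $\nu_{vu}=0$ gives
$$
w_u=\kappa w_1,\qquad (w_1)_u=-\kappa w .
$$
The first equation says that $w_1=Y\cos\theta$ with the invariant $Y=w_u/g$. The second one, multiplied by $\cos\theta$, becomes
$$
Y_u\cos^2\theta-agY\sin^2\theta+gw=0 .
$$
The left-hand side is an affine function of $\sin^2\theta$ with invariant coefficients, and $\sin^2\theta$ varies with $\lambda$. So this function is zero, and in particular $w=aY$. Therefore $Y\ne0$ and
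$$
\nu_v=CY(aT+\cos\theta\,H)\ne0 .
$$

Set $\lambda=0$, and let $\chi(v)$ be the unit vector along $\nu\times\nu_v$. It is parallel to $\chi_1=aH-\cos\theta\,T$. We have $\langle\chi_1,e\rangle=0$. Further,
$$
e_v=(\alpha_v+j)(-\sin\alpha\,T+\cos\alpha\,B)+q\sin\alpha\,N,
$$
and by~\eqref{L1}
$$
\langle\chi_1,e_v\rangle=\sin\alpha\,(b\cos\theta+aq\sin\theta)=\frac{\sin\alpha}{\kappa}(bg+a\Pi)=0 .
$$
So $\chi$ is orthogonal to $e,e_v,\nu,\nu_v$. It follows that $\chi_v$ is orthogonal to $e$, $\nu$ and $\chi$. These three vectors are independent, because $|\langle e,\nu\rangle|=\sin\alpha\,|\sin\theta|<1$. Hence $\chi$ is constant, and we declare it vertical. Then the $v$-lines are horizontal and the planes of the $u$-lines are vertical.
\end{proof}

\section{Construction of approximating flexions}

In this section we prove the implication (c)$\Rightarrow$(b). All data are analytic and extend beyond $R$. So the recursions below may be run a few steps past $k=n$, which takes care of shifts of the index.

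\subsection{A convergence lemma}

\begin{lemma}\label{conv}
Let $w_k$ converge smoothly to $w$. Let $(U,V)$ be a smooth solution on $R$ of
$$
U_u=P(U,V,w,0),\qquad V_v=Q(U,V,w,0),
$$
where $P$ and $Q$ are smooth near the set of all values $(U,V,w,0)$. Then for small $h$ the problem
$$
\dot U_k=P(U_k,V_k,w_k,h),\qquad \nabla V_k=Q(U_k,V_k,w_k,h),
$$
$$
U_k(0)=U(0,kh),\qquad V_0(t)=V(t,0)
$$
has a solution, and it converges smoothly to $(U,V)$. If the data depend smoothly on $\lambda$ in a compact interval, the convergence is uniform in $\lambda$.
\end{lemma}

\begin{proof}
Cut off $P$ and $Q$ away from the set of values, so that they have compact support and a Lipschitz constant $L>0$. The problem can then be solved for $k=0,1,\dots$ in turn. The error
$$
\mathcal E_k(t)=|U_k(t)-U(t,kh)|+|V_k(t)-V(t,kh)|
$$
satisfies
$$
\mathcal E_k(t)\le o(1)+L\int_0^t\mathcal E_k+Lh\sum_{l<k}\mathcal E_l(t).
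$$
Hence $M=\sup e^{-4L(t+kh)}\mathcal E_k(t)$ satisfies $M\le o(1)+M/2$. This proves uniform convergence. In particular, the cut-off has no effect for small $h$.

Next we show by induction on $m$ that all mixed derivatives and difference quotients of $U_k$ and $V_k$ of total order $m$ are bounded uniformly in $h$. If $\partial_t$ is applied to $U_k$, or $\nabla$ is applied to $V_k$, the equations reduce the order and the induction hypothesis applies. Only $\nabla^mU_k$ and $\partial_t^mV_k$ remain.

We use the chain rule and its discrete form
$$
\nabla\big(\Psi(x_k)\big)=\Big(\int_0^1\Psi'(x_k+s\Delta x_k)\,ds\Big)\nabla x_k ,
$$
together with the Leibniz rule and the bounds already obtained. They give
$$
|\partial_t\nabla^mU_k|\le C(1+|\nabla^mU_k|),\qquad|\nabla\partial_t^mV_k|\le C(1+|\partial_t^mV_k|).
$$
The initial values are bounded, so the continuous and the discrete Gronwall inequalities complete the induction.

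Finally, let $x$ be a component of the difference between the semidiscrete and the sampled smooth solution. For $h\le\eta\le1/4$ we have
$$
\sup|\nabla x|\le C\big(\eta^{-1}\sup|x|+\eta\sup|\nabla^2x|\big),
$$
and the same holds for $\partial_t$. Applying these inequalities repeatedly, we get convergence of all derivatives. All constants are uniform in $\lambda$.
\end{proof}

We shall not check strong genericity separately. Under smooth convergence, the three triple products, divided by $h^3$, $h$ and $h$, tend to $(F_u,F_v,F_{vv})$, $(F_u,F_{uu},F_v)$ and $(F_u,F_{uu},F_v)$. These do not vanish.

\subsection{Bendings with geodesic lines}\label{sgeo}

We identify the vector $x_1T+x_2B$ with the complex number $x_1+ix_2$.

\begin{lemma}\label{normal}
Let $g\equiv0$. After a change of $\lambda$ there are invariant functions $\mu(u)>0$ and $\gamma(v)\ne0$, and an invariant complex function $Z(u,v)$ with $\im Z\ne0$, such that
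\begin{equation}\label{nf}
q=\gamma X,\qquad -\omega+ip=\frac ZX,\qquad\text{where } X=\sqrt{\mu(u)+\lambda}.
\end{equation}
Moreover, $F_v=\rho Z$ with a real invariant $\rho$, and
\begin{align}
j_u&=-\gamma\im Z,\qquad Z_v=-ijZ-\tfrac12\gamma\mu',\label{sg}\\
(\rho Z)_u&=r_v+irj .\label{pos}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{GC}, the ratio $q^\lambda/q^0=p^0/p^\lambda$ does not depend on $v$. Also $(q^2)_u=2b\Pi$ is invariant, so $(q^\lambda)^2-(q^0)^2$ does not depend on $u$. Take the value of this difference at $v=0$ as the new parameter $\lambda$, and put $\mu(u)=q^0(u,0)^2$. Then $q^\lambda/q^0=X/\sqrt\mu$, and
$$
(q^\lambda)^2-(q^0)^2=\lambda\,(q^0)^2/\mu .
$$
Hence $\gamma=q^0/\sqrt\mu$ depends only on $v$, and $q=\gamma X$. Since $pX=\Pi/\gamma$ is invariant, so is $Z=pX(a+i)$. It is a real multiple of $e$.

Equations~\eqref{sg} are the three compatibility conditions of Subsection~\ref{ssmooth}, rewritten with~\eqref{nf}. Equation~\eqref{pos} is $F_{vu}=F_{uv}$.
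\end{proof}

\begin{theorem}\label{geo}
A Bianchi bending with geodesic $u$-lines is a smooth limit of flexions of developable semidiscrete surfaces.
\end{theorem}

\begin{proof}
\emph{Step 1: invariant data.} Put
$$
\varepsilon_k(t)=\frac{h\gamma(kh)}{\sqrt{4-h^2\gamma(kh)^2\mu(t)}},\qquad\text{so that}\qquad\dot\varepsilon_k=\tfrac12\varepsilon_k^3\dot\mu .
$$
Define real functions $\beta_k$ and complex functions $Z_k$ by
\begin{equation}\label{dsg}
\dot\beta_k=-\varepsilon_k\im(Z_ke^{-i\beta_k}),\qquad
Z_{k+1}=(Z_ke^{-i\beta_k}-\varepsilon_k\dot\mu)\,e^{-i\beta_k},
\end{equation}
with $\beta_k(0)=\frac h2j(0,kh)$ and $Z_0(t)=Z(t,0)$. In the unknowns $U_k=2\beta_k/h$ and $V_k=Z_k$ this system has the form of Lemma~\ref{conv}, and its limit is~\eqref{sg}. So $2\beta_k/h\to j$ and $Z_k\to Z$ smoothly.

Next define real functions $\rho_k$ and $r_k$ by
\begin{equation}\label{dpos}
h\,\partial_t(\rho_kZ_{k+1})=r_{k+1}e^{i\beta_{k+1}}-r_ke^{-i\beta_k},
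\end{equation}
with $\rho_k(0)=\rho(0,kh)$ and $r_0(t)=r(t,0)$. Multiply this equation by $e^{-i\beta_{k+1}}/h$. Since $\im Z\neq0$, the imaginary part can be solved for $\dot\rho_k$. The real part then gives $\nabla r_k$. Lemma~\ref{conv} applies again, with limit~\eqref{pos}. So $\rho_k\to\rho$ and $r_k\to r$ smoothly. Nothing constructed so far depends on $\lambda$.

\emph{Step 2: frames.} Say that a moving frame has \emph{type} $Z_k$ if its coefficients in~\eqref{frame} satisfy $g=0$ and $-\omega+ip=Z_k/X$. Let $\Phi_0$ be the frame of $F^\lambda$ along $v=0$. It has type $Z_0$. We obtain $\Phi_{k+1}$ from $\Phi_k$ by three successive rotations:

--- through $\beta_k$ about the third axis;

--- through $\varphi_k=2\arctan(\varepsilon_kX)$ about the new first axis, which we call $T_k$;

--- through $\beta_k$ about the new third axis.

We claim that if $\Phi_k$ has type $Z_k$, then $\Phi_{k+1}$ has type $Z_{k+1}$. A rotation through $\beta$ about the third axis adds $\dot\beta$ to $g$ and multiplies $-\omega+ip$ by $e^{-i\beta}$. So after the first rotation we have, by~\eqref{dsg},
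$$
-\omega_-+ip_-=Z_ke^{-i\beta_k}/X,\qquad g_-+ip_-=ip_-(1+i\varepsilon_kX).
$$
For the second rotation we have
$$
e^{-i\varphi_k}=\frac{1-i\varepsilon_kX}{1+i\varepsilon_kX},\qquad
\dot\varphi_k=\frac{\dot\mu\,(\varepsilon_k^3X+\varepsilon_k/X)}{1+\varepsilon_k^2X^2}=\frac{\varepsilon_k\dot\mu}{X}.
$$
By~\eqref{fold} it produces $p_+=p_-$, $g_+=-g_-=-\dot\beta_k$, and
$$
-\omega_++ip_+=(Z_ke^{-i\beta_k}-\varepsilon_k\dot\mu)/X .
$$
The third rotation makes $g$ zero and gives $-\omega+ip=Z_{k+1}/X$. This proves the claim.

Since $2\beta_k/h\to j$ and $\varphi_k/h\to\gamma X=q$, Lemma~\ref{conv} (with no unknown $U$) shows that $\Phi_k$ converges smoothly to the frame of $F^\lambda$.

\emph{Step 3: the surface.} Put
$$
f_0(t)=F^\lambda(0,0)+\int_0^tr_0T_0 .
$$
Let $\Delta f_k$ be the vector with complex coordinate $h\rho_kZ_{k+1}$ in the plane of the first two axes of $\Phi_{k+1}$. In this plane $T_k$ and $T_{k+1}$ have coordinates $e^{-i\beta_k}$ and $e^{i\beta_{k+1}}$.

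Since $\Phi_{k+1}$ has type $Z_{k+1}$, the component of $\Delta\dot f_k$ along the third axis is a multiple of $p\re Z_{k+1}+\omega\im Z_{k+1}=0$. Its remaining part is $h\,\partial_t(\rho_kZ_{k+1})$. By~\eqref{dpos} and induction, $\dot f_k=r_kT_k$ for all $k$.

Thus $\dot f_k$, $\dot f_{k+1}$ and $\Delta f_k$ lie in one plane and have invariant coordinates in $\Phi_{k+1}$. So $f^\lambda$ is a flexion of a developable surface. Finally, $f_0\to F(\cdot,0)$ with all derivatives and $\nabla f_k\to F_v$ smoothly. Hence $f_k\to F$ smoothly.
\end{proof}

\begin{remark}
In this construction
$$
\cos^2\frac{\varphi_k}2=\frac{C_k-\mu(t)}{C_k+\lambda},\qquad C_k=\frac4{h^2\gamma(kh)^2}.
$$
So $\cos\varphi_k$ is affine in $1/(C_k+\lambda)$ for all $t$. This agrees with the linearity property found in~\cite[Section~5]{Kar} for two ribbons. The linearizing parameter depends on $k$, however. In the last corollary of~\cite{Kar} it therefore has to be chosen separately for each crease.
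\end{remark}

\subsection{Bendings of T-surfaces}

We first recall the classical form of these bendings~\cite{SG,IRT}, with a proof. Write $\R^3=\mathbb C\times\R$, with the second factor vertical. Let $(x,y)$ be $(u,v)$ or $(v,u)$, chosen so that the $y$-lines are horizontal.

\begin{lemma}\label{Tform}
Let $F$ be a Bianchi bending and $F^0$ a T-surface. After motions and a change of $\lambda$,
$$
F^\lambda(x,y)=\big(\Gamma^\lambda(y)+\xi(x)\zeta^\lambda(y),\ z^\lambda(x)\big).
$$
Here $\xi$ is real and invariant, $\big((z^\lambda)'\big)^2=\big((z^0)'\big)^2-\lambda(\xi')^2>0$, and
\begin{equation}\label{Tode}
\Gamma'=A\eta,\qquad\zeta'=C\eta,\qquad\eta=\frac{\zeta}{E+i\sqrt{|\zeta|^2-E^2}},\qquad|\zeta^\lambda(0)|^2=|\zeta^0(0)|^2+\lambda,
\end{equation}
with real invariant functions $A,C,E$ of $y$ such that $E^2<|\zeta|^2$.
\end{lemma}

\begin{proof}
Write $F^0=(G(x,y),z(x))$. The net lines have nonzero normal curvature, so their planes are nowhere tangent to the surface. In particular $z'\ne0$. The vector $F_{xy}$ is horizontal and tangent, hence parallel to $F_y$. So $G_y$ is parallel to a unit vector $\eta(y)$ that does not depend on $x$.

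The horizontal direction of the plane of an $x$-line is not parallel to $\eta$. Solving a linear equation for the length, we find a vector $\zeta(y)\ne0$ in this direction with $\zeta'\parallel\eta$. Write $G_x=\xi_1\zeta$. From $G_{xy}\parallel\eta$ we get $\partial_y\xi_1=0$. Hence $G=\Gamma(y)+\xi(x)\zeta(y)$ with $\Gamma'\parallel\eta$. Put $E=\langle\zeta,\eta\rangle$ and choose the sign of $\eta$ so that $\langle\zeta,i\eta\rangle>0$. This gives~\eqref{Tode} for $\lambda=0$.

Now define a family of surfaces by the formulas of the lemma. We have $|\eta|=1$, $\langle\zeta,\eta\rangle=E$ and $(|\zeta|^2)'=2CE$. So $|\zeta^\lambda|^2=|\zeta^0|^2+\lambda$ for all $y$. It follows that the metric is invariant. The net is conjugate, since $F_{xy}=(\xi'C\eta,0)$.

The $x$-lines are not straight, so $\xi'\neq0$ at some point. There the ratio of the normal to the geodesic curvature of the $y$-line is, up to sign, the slope of the tangent plane,
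$$
\frac{(z^\lambda)'}{\xi'\sqrt{|\zeta^0|^2-E^2+\lambda}} .
$$
Its $\lambda$-derivative is nonzero. So in this family $p$ takes all nearby values at that point. By the uniqueness noted in Subsection~\ref{ssmooth}, the family is the given bending.
\end{proof}

\begin{proposition}\label{Tapprox}
A Bianchi bending of a T-surface is a smooth limit of flexions of developable semidiscrete surfaces.
\end{proposition}

\begin{proof}
First let the $u$-lines be horizontal. Put $\xi_k=\xi(kh)$ and $z_k^0=z^0(kh)$. Define
$$
f_k^\lambda(t)=\big(\Gamma^\lambda(t)+\xi_k\zeta^\lambda(t),\ z_k^\lambda\big),\qquad(\nabla z_k^\lambda)^2=(\nabla z_k^0)^2-\lambda(\nabla\xi_k)^2,
$$
where $z_0^\lambda=z^\lambda(0)$ and $\nabla z_k^\lambda$ has the sign of $z'$. Then
$$
\dot f_k=\big((A+\xi_kC)\eta,\,0\big),\qquad \Delta f_k=(\Delta\xi_k\,\zeta,\ \Delta z_k).
$$
The Gram matrices are invariant, and $\dot f_k\parallel\dot f_{k+1}$. Smooth convergence is clear from the formulas.

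Now let the $u$-lines lie in the vertical planes. Solve~\eqref{Tode} by Euler's method with step $h$:
$$
\Delta\Gamma_k=hA(kh)\eta_k,\qquad\Delta\zeta_k=hC(kh)\eta_k .
$$
Here $\eta_k$ is computed from $\zeta_k$ and $E(kh)$ by the formula in~\eqref{Tode}. The solution converges smoothly by Lemma~\ref{conv}. Since $|\eta_k|=1$ and $\langle\zeta_k,\eta_k\rangle=E(kh)$, induction shows that $|\zeta_k|^2-\lambda$ and $\langle\zeta_k,\zeta_{k+1}\rangle-\lambda$ are invariant. Put
$$
f_k^\lambda(t)=\big(\Gamma_k+\xi(t)\zeta_k,\ z^\lambda(t)\big).
$$
Then $\dot f_k=(\dot\xi\zeta_k,\dot z^\lambda)$, and $\Delta f_k$ is an invariant multiple of $(\eta_k,0)$. So the Gram matrices are again invariant. The ribbons are cylinders, hence developable.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

The implication (b)$\Rightarrow$(a) is immediate. Propositions~\ref{dich} and~\ref{planar} give (a)$\Rightarrow$(c). Theorem~\ref{geo} and Proposition~\ref{Tapprox} give (c)$\Rightarrow$(b). \qed

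\section{Consequences and examples}

Either parameter of a net can be made discrete. Applying Theorem~\ref{main} to both choices, we obtain the following.

\begin{corollary}
A Bianchi bending is a limit of flexions for both choices of the discrete parameter if and only if it is a Voss surface or a T-surface. \qed
\end{corollary}

The next two examples show that a bending can also be a limit for neither choice, or for exactly one.

\begin{example}\label{tetra}
Let $m_1,m_2,m_3>0$, and let $s_1,s_2,s_3$ be distinct. Consider the classical tetrahedral surface (see~\cite{Fin})
$$
F(u,v)=\Big(\sqrt{m_l}\,(u+s_l)^{3/2}(v+s_l)^{3/2}\Big)_{l=1,2,3}
$$
on a rectangle where all $u+s_l$ and $v+s_l$ are positive and $u\ne v$. The net is conjugate, since $(v-u)F_{uv}=\frac32(F_u-F_v)$.

The six moments $M_d=\sum_l m_ls_l^d$, $0\le d\le5$, are local coordinates on the space of parameters. The metric depends only on $M_0,\dots,M_4$. Keep these fixed and add $\lambda$ to $M_5$. With $\Psi^\lambda(u)=\prod_l(u+s_l)$, a Vandermonde determinant gives
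$$
(F_u,F_v,F_{uu})^2=\Big(\frac{27}{16}\Big)^2\det(M_{d+d'})_{0\le d,d'\le2}\;(u-v)^4\,\frac{\Psi^\lambda(v)}{\Psi^\lambda(u)} .
$$
The determinant is positive and invariant. The monic polynomial $\Psi^\lambda$ has nonzero $\lambda$-derivative, for otherwise the $s_l$, and then the $m_l$, would be stationary. So this is a Bianchi bending.

The ratio $p^\lambda/p^0$ depends on $v$, so $g\not\equiv0$ by~\eqref{GC}. The $u$-lines are not planar, because $1$ and the three functions $(u+s_l)^{3/2}$ are linearly independent. The same holds with $u$ and $v$ interchanged. Thus this bending is not a weak limit of flexions for either choice of the discrete parameter.
\end{example}

\begin{example}\label{oneside}
Prescribe analytic functions
$$
\mu(u)>0,\quad\gamma(v)\ne0,\quad Z(u,0),\quad j(0,v),\quad r(u,0)>0,\quad\rho(0,v),
$$
with $\rho\im Z>0$ at the origin. Picard iteration solves the Goursat problems~\eqref{sg} and~\eqref{pos} on a small rectangle. These equations are the compatibility conditions for the frame and for $F$. So~\eqref{nf} defines a Bianchi bending with geodesic $u$-lines.

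The $v$-lines are geodesics exactly when $b=0$, which by~\eqref{GC} means $\mu'=0$. The $u$-lines are planar exactly when $\re Z=0$. If $\mu'\ne0$ and $\re Z\ne0$, the surface is neither a Voss surface nor a T-surface. It is a smooth limit of flexions when $v$ is made discrete, and it is not even a weak limit when $u$ is made discrete.
\end{example}

Theorem~\ref{rank} holds for skew ribbons, so it also restricts limits whose net is not conjugate. It does not by itself describe them.

\begin{problem}
Find all bendings with a non-conjugate net that are smooth limits of flexions of semidiscrete surfaces.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bia} L.~Bianchi, \emph{Sopra alcune nuove classi di superficie e di sistemi tripli ortogonali}, Ann. Mat. Pura Appl. 18 (1890), 301--358.

\bibitem{BMS} A.~I.~Bobenko, D.~Matthes, Yu.~B.~Suris, \emph{Discrete and smooth orthogonal systems: $C^\infty$-approximation}, Int. Math. Res. Not. (2003), no.~45, 2415--2459.

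\bibitem{BZM} S.~P.~Burtsev, V.~E.~Zakharov, A.~V.~Mikhailov, \emph{Inverse scattering method with variable spectral parameter}, Theoret. Math. Phys. 70 (1987), 227--240.

\bibitem{DDHKT} E.~D.~Demaine, M.~L.~Demaine, D.~A.~Huffman, D.~Koschitz, T.~Tachi, \emph{Conic crease patterns with reflecting rule lines}, arXiv:1812.01167.

\bibitem{Fin} S.~P.~Finikov, \emph{Bending on a principal base and related geometric problems} (Russian), ONTI, Moscow--Leningrad, 1937.

\bibitem{FT} D.~Fuchs, S.~Tabachnikov, \emph{More on paperfolding}, Amer. Math. Monthly 106 (1999), 27--35.

\bibitem{Izm} I.~Izmestiev, \emph{Classification of flexible Kokotsakis polyhedra with quadrangular base}, Int. Math. Res. Not. (2017), no.~3, 715--808.

\bibitem{IV} I.~Izmestiev et al., \emph{Smooth, discrete, and semi-discrete Voss surfaces}, as cited in arXiv:2606.15907.

\bibitem{IRT} I.~Izmestiev, A.~Rasoulzadeh, J.~Tervooren, \emph{Isometric deformations of discrete and smooth T-surfaces}, Comput. Geom. 122 (2024), 102104.

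\bibitem{Kar} O.~Karpenkov, \emph{Finite and infinitesimal flexibility of semidiscrete surfaces}, arXiv:1004.2420.

\bibitem{LS} D.~Levi, A.~Sym, \emph{Integrable systems describing surfaces of non-constant curvature}, Phys. Lett. A 149 (1990), 381--387.

\bibitem{Mun} K.~Mundilova, \emph{On the rigid-ruling folding of curved creases: conjugate-net preserving isometric deformations of semi-discrete globally developable conjugate-nets}, arXiv:2603.06420.

\bibitem{Naw} G.~Nawratil, \emph{From axial C-hedra to general P-nets}, in: Advances in Robot Kinematics 2024, Springer, 340--347.

\bibitem{SG} R.~Sauer, H.~Graf, \emph{\"Uber Fl\"achenverbiegung in Analogie zur Verknickung offener Facettenflache}, Math. Ann. 105 (1931), 499--535.

\bibitem{SBH} W.~K.~Schief, A.~I.~Bobenko, T.~Hoffmann, \emph{On the integrability of infinitesimal and finite deformations of polyhedral surfaces}, in: Discrete Differential Geometry, Oberwolfach Semin. 38, Birkh\"auser, 2008, 67--93.

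\end{thebibliography}

\end{document}
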